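\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\vol}{vol}

\title{Quantitative forms of the kissing number theorem in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if twelve balls of a unit ball packing in $\mathbb{R}^3$ touch a central ball, then every other center is more than $2.534$ away from the central one. The previous bound was $2.52$. We also bound the room left by fewer than twelve balls. As a consequence, a packing of $n$ unit balls has fewer than $6n-3n^{2/3}$ touching pairs, and fewer than $6n-5n^{2/3}$ for large $n$. The previous bound was $6n-0.926n^{2/3}$.
\end{abstract}

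\maketitle

\section{Introduction}

\textit{The kissing number theorem} in dimension three says that in a packing of unit balls no ball touches more than 12 others. It was first proved by Sch\"utte and van der Waerden \cite{sch53}. Shorter proofs were found by Leech \cite{lee56}, Musin \cite{mus06}, and Glazyrin \cite{gla20}, among others. The number 12 is sharp, so the theorem can be improved only by measuring how badly a thirteenth ball fails to fit. Musin and Tarasov \cite{mus12} did this when all thirteen balls are at the same distance from the central one.

If twelve balls actually touch the central ball, the question is how close the next center can come. L.~Fejes T\'oth conjectured that the answer is $14/\sqrt{27}\approx 2.694$ (see \cite{fej53,bor15}). B\"or\"oczky and Szab\'o \cite{bor15} deduced the lower bound $2.518$ from \cite{mus12}. The best bound we know of is $2.52$, due to Hales \cite{hal12} (see also \cite{bez13}).

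The global form of the question concerns the maximum number $C(n)$ of touching pairs in a packing of $n$ unit balls. The kissing number theorem gives $C(n)\leq 6n$. Bezdek \cite{bez12} proved $C(n)<6n-0.695n^{2/3}$, and Bezdek and Reid \cite{bez13} used the gap $2.52$ to prove $C(n)<6n-0.926n^{2/3}$. This is still the record in the recent paper of Strachan \cite{str26}. That paper shows that for centers in the face-centered cubic lattice the maximum is $6n-(6\sqrt[3]{2}+o(1))n^{2/3}$, where $6\sqrt[3]{2}\approx 7.56$.

We improve both records. Call a set $X\subset\mathbb{S}^2$ a \textit{kissing configuration} if its pairwise angular distances are at least $60\dg$.

\begin{theorem}\label{thm:gap}
If $X$ is a kissing configuration of 12 points, then every point of $\mathbb{S}^2$ is less than $50.69\dg$ away from $X$. Consequently, if twelve balls of a unit ball packing touch a ball $B$ of the packing, then the centers of all the remaining balls are at distance greater than $2.534$ from the center of $B$.
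\end{theorem}

A thirteenth touching ball would be at distance 2, so Theorem \ref{thm:gap} contains the kissing number theorem. The next result is its counterpart for fewer balls.

\begin{theorem}\label{thm:area}
Let $X$ be a kissing configuration of $k$ points, $6\leq k\leq 11$. The set of points of $\mathbb{S}^2$ at distance at least $56\dg$ from $X$ has area at most that of a cap of angular radius $\rho_k$, where
$$\rho_6=70\dg,\quad \rho_7=60\dg,\quad \rho_8=51\dg,\quad \rho_9=42.5\dg,\quad \rho_{10}=33.5\dg,\quad \rho_{11}=23\dg.$$
\end{theorem}

\begin{theorem}\label{thm:contact}
$C(n)<6n-3n^{2/3}$ for all $n\geq 1$, and $C(n)<6n-5n^{2/3}$ for all sufficiently large $n$.
\end{theorem}

The idea of deriving a gap from a bound for thirteen points comes from \cite{bor15}. The constant there is what a uniform contraction of the sphere along meridians gives, and we use a non-uniform one. Theorem \ref{thm:area} combines Leech's count of excess area \cite{lee56} with Edelsbrunner's decomposition of a union of balls \cite{ede95}. Theorem \ref{thm:contact} follows the isoperimetric scheme of \cite{bez12,bez13}. For large $n$, we replace the area of each exposed spherical patch by the length of its vector area. The inequality that allows this is proved by mass transport, as in Gromov's proof of the isoperimetric inequality \cite{mil86} and its discrete versions \cite{pet20}.

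We rely on two results with computer-assisted proofs. The second one is a consequence of the Kepler conjecture.

\begin{proposition}\cite{mus12}\label{prop:tammes}
Among any 13 points of $\mathbb{S}^2$, some two are at distance at most $57.1367\ldots\dg$. In particular, this distance is less than $57.137\dg$.
\end{proposition}

\begin{proposition}\cite{hal05,bez02}\label{prop:kepler}
If $n$ points of $\mathbb{R}^3$ have pairwise distances at least 1, then the union of the balls of radius 1 centered at them has volume at least $n/\sqrt2$.
\end{proposition}

\section{A proof of Theorem \ref{thm:gap}}

Let $d=57.137\dg$ and $b=69.31\dg$, and put
$$\varepsilon=\tfrac12(60\dg-d)=1.4315\dg,\qquad b'=180\dg-2d=65.726\dg,\qquad \delta=b-b'=3.584\dg.$$
Define
$$h(\psi)=\begin{cases}\max\{\psi-\varepsilon,\,0\}, & 0\leq\psi\leq b'+\varepsilon,\\ b', & b'+\varepsilon\leq\psi\leq b,\\ \min\{\psi-\delta,\,180\dg-d\}, & b\leq\psi\leq b+60\dg.\end{cases}$$
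Both $h(\psi)$ and the shift $s(\psi)=\psi-h(\psi)$ are non-decreasing. We always have $s\leq\delta+2\varepsilon$, and $s\leq\delta$ as long as $h<180\dg-d$.

Suppose that a point $v$ is at distance at least $50.69\dg$ from $X$. Use polar coordinates with the pole $-v$. Then all points of $X$ have polar distance $\psi\leq 129.31\dg=b+60\dg$. Move each of them along its meridian from $\psi$ to $h(\psi)$. The new points are at distance at least $d$ from $v$. We will show that their pairwise distances are also at least $d$, which contradicts Proposition \ref{prop:tammes}.

Take two points with polar distances $\psi_1\geq\psi_2$, difference of longitudes $\lambda\in[0,180\dg]$, and distance $\theta\geq 60\dg$. Let $\theta'$ be the distance between their images. Write $h_i=h(\psi_i)$, $s_i=s(\psi_i)$, and
$$u=\psi_1-\psi_2,\quad w=\psi_1+\psi_2,\quad u'=h_1-h_2,\quad w'=h_1+h_2,\quad \mu=\sin^2(\lambda/2).$$
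The law of cosines reads
\begin{equation}\label{eq:cos}
\cos\theta=(1-\mu)\cos u+\mu\cos w,\qquad \cos\theta'=(1-\mu)\cos u'+\mu\cos w'.
\end{equation}

We make three reductions. First, if $\psi_2<b'+\varepsilon<\psi_1<b$, we replace $\psi_1$ by $b$. This keeps $\theta'$ and increases $\theta$, because $\psi_2<\psi_1<b<90\dg$.

Second, since $\theta'\geq u'$, we may assume $u'<d$. Then
\begin{equation}\label{eq:shift}
0\leq u-u'=s_1-s_2\leq 2\varepsilon.
\end{equation}
Indeed, if $h_1=180\dg-d$, then $h_2>b'$ and $s_2\geq\delta$. If $h_1<180\dg-d$ and $\psi_2\geq\varepsilon$, then $s_1-s_2\leq\delta-\varepsilon<2\varepsilon$. If $\psi_2<\varepsilon$, then $h_1<d$ and $s_1\leq\varepsilon$.

Third, \eqref{eq:shift} gives $u<60\dg$, so we can decrease $\lambda$ until $\theta=60\dg$. This does not increase $\theta'$. Three cases remain.

\smallskip
\textit{Case 1: $\psi_1\leq b'+\varepsilon$.} Each point moves by at most $\varepsilon$, so $\theta'\geq 60\dg-2\varepsilon=d$.

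\smallskip
\textit{Case 2: $\psi_2\geq b'+\varepsilon$.} By \eqref{eq:cos},
$$\cos\theta'-\tfrac12=(1-\mu)(\cos u'-\cos u)+\mu(\cos w'-\cos w).$$
The interval $[u',u]\subset[0,60\dg]$ has length at most $2\varepsilon$, so $\cos u'-\cos u\leq\cos d-\frac12$. If $w'\geq180\dg$, then $\cos w'\leq\cos w$ and we are done.

Let $w'<180\dg$. Then $h_1<180\dg-b'$, so $\varepsilon\leq s_2\leq s_1\leq\delta$ and $134.315\dg\leq w<188\dg$. Therefore
$$\mu=\frac{\cos u-1/2}{\cos u-\cos w}\leq\frac1{2(1-\cos w)}<0.295.$$
The sine is less than $0.867$ on $[u',u]$. It is less than $0.75$ on $[w',w]$, since $w'\geq 2b'$. With the shifts measured in radians, we get
$$\cos\theta'-\tfrac12\leq 0.867(1-\mu)(s_1-s_2)+0.75\mu(s_1+s_2).$$
In the stated ranges, the right side is largest for $s_1=\delta$, $s_2=\varepsilon$, $\mu=0.295$. Its value there is less than $0.0424$, while $\cos d-\frac12=0.04263\ldots$

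\smallskip
\textit{Case 3: $\psi_2<b'+\varepsilon$ and $\psi_1\geq b$.} From $u'<d$ and $u<60\dg$ we get $s_1=\delta$ and $s_2=\varepsilon$. Thus $u'=u-\delta+\varepsilon$, $w'=w-\delta-\varepsilon$, and $78\dg<2b-u\leq w<194\dg$. Since $\theta=60\dg$, the numbers $(1-\mu)(\cos u-\frac12)$ and $\mu(\frac12-\cos w)$ are equal and positive. By \eqref{eq:cos}, the inequality $\theta'\geq d$ is then equivalent to
$$\frac{\cos u'-\cos d}{\cos u-1/2}\leq\frac{\cos d-\cos w'}{1/2-\cos w}=\frac{\sin\frac{w'-d}2}{\sin\frac{w-60\dg}2}\cdot\frac{\sin\frac{w'+d}2}{\sin\frac{w+60\dg}2}.$$
The left side depends only on $u$. Each factor on the right has the form $\sin(z-\alpha)/\sin z=\cos\alpha-\sin\alpha\cot z$ with a constant $\alpha\in(0,z)$, so it is positive and increases with $w$. Hence it is enough to consider $w=2b-u$, that is, $\psi_1=b$ and $\psi_2=\psi\in[9\dg,68\dg]$.

Now $\cos\lambda=(\frac12-\cos b\cos\psi)/(\sin b\sin\psi)$. Substituting this into $\cos\theta'=\cos b'\cos(\psi-\varepsilon)+\sin b'\sin(\psi-\varepsilon)\cos\lambda$, we obtain
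$$\cos\theta'=F(\psi)=q_0+q_1\cos(\psi-\varepsilon)-q_2\cot\frac\psi2+q_3\tan\frac\psi2,$$
where, with $q=\sin b'/\sin b$,
\begin{align*}
q_0&=\tfrac12q\cos\varepsilon\approx0.4870657, & q_1&=\sin\delta/\sin b\approx0.0668214,\\
q_2&=\tfrac14q\sin\varepsilon\,(1-2\cos b)\approx0.0017854, & q_3&=\tfrac14q\sin\varepsilon\,(1+2\cos b)\approx0.0103861.
\end{align*}
We take derivatives with respect to radians. On $[9\dg,68\dg]$, the second derivatives of the three non-constant terms of $F$ are less than $-0.02$, $0$, and $0.006$, respectively. So $F$ is concave. We have
$$F(24\dg)<0.542579,\qquad 0<F'(24\dg)<0.0005,\qquad F'(25\dg)<0.$$
The maximum of $F$ is therefore attained in $[24\dg,25\dg]$ and is less than $0.542579+0.0005\cdot0.0175<0.5426<\cos d$. This proves the first statement of the theorem.

\smallskip
For the second statement, place the center of $B$ at the origin, and let $z$ be the center of one of the remaining balls. The vector $z$ makes an angle $\varphi<50.69\dg$ with the center of some touching ball. These two balls do not overlap, so $|z|^2+4-4|z|\cos\varphi\geq4$. Hence $|z|>4\cos50.69\dg=2.53406\ldots$ \qed

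\section{A proof of Theorem \ref{thm:area}}

In this section, angles, lengths, and areas are all multiplied by $180/\pi$, so the sphere has area 720. Let $t=56$ and $c=\cos t$. Let $\Delta=3\arccos\frac13-180=31.5863\ldots$ be the area of the regular triangle with side 60. We need a classical lemma of L.~Fejes T\'oth \cite{fej53}.

\begin{lemma}\label{lem:triangle}
A spherical triangle with sides at least 60 and circumradius at most 60 has area at least $\Delta$.
\end{lemma}

\begin{proof}
Let $a_1\geq a_2$ be the two shortest sides, $\omega$ the angle between them, and $T$ the area. The law of cosines gives $\cos\omega\leq\cot a_1\tan(a_2/2)\leq\frac13$. Each of the two sides makes an angle of at most $\arccos(\tan30/\tan60)=\arccos\frac13$ with the circumradius at their common vertex, so $\cos\omega\geq-\frac79$. In this range,
$$\cot\frac T2=\frac{\cot(a_1/2)\cot(a_2/2)+\cos\omega}{\sin\omega}\leq\frac{3+\cos\omega}{\sin\omega}\leq\frac5{\sqrt2}=\cot\frac\Delta2.\qedhere$$
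\end{proof}

Let $K$ be the union of the closed caps of radius $t$ centered at the points of $X$. If $K$ is disconnected, rotate one component until it touches another. This preserves the area of $K$ and keeps $X$ a kissing configuration, so we may assume that $K$ is connected.

All numerical estimates below have room to spare, and the area of $K$ is continuous in $t$. We may therefore increase $t$ slightly and assume that no two boundary circles are tangent and no three have a common point. The components of $\mathbb{S}^2\setminus K$, which we call \textit{holes}, are then topological discs bounded by circular arcs.

Project the boundary of the convex hull of the unit ball and the points $x/c$, $x\in X$, radially to $\mathbb{S}^2$. Sorting the faces of this convex body by their outer normals, we get a tiling of the sphere by pieces of four kinds:
\begin{itemize}
\item the holes;
\item a circular sector of radius $t$ for each boundary arc of a hole;
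\item an isosceles triangle with legs $t$ for each corner of a hole, whose base joins the centers of the two arcs meeting there;
\item convex polygons with vertices in $X$ and circumradius less than $t$.
\end{itemize}
Cut the polygons by diagonals into $N$ triangles in total. The sides of these triangles and the bases of the isosceles triangles form a simple plane graph on $X$. Apart from the $N$ triangles, this graph has one face for each hole, made of the hole and the adjacent sectors and isosceles triangles. All faces are discs, so the graph is connected. A hole with $m$ corners gives a face bounded by a closed walk of $m\geq3$ edges.

For a hole, let $A$ be its area, $H$ the area of its face, and $y=H-(m-2)\Delta$. Euler's formula gives $N+\sum(m-2)=2k-4$, with the sum taken over the holes. By Lemma \ref{lem:triangle},
\begin{equation}\label{eq:budget}
\sum y\leq Y_k:=720-(2k-4)\Delta.
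\end{equation}

Fix a hole. Let $\sigma$ be the total angle of its sectors. Let $\ell_i\in[60,2t]$, $\gamma_i$, and $\beta_i$ be the bases, apex angles, and base angles of its isosceles triangles. They are related by $\sin(\gamma/2)=\sin(\ell/2)/\sin t$ and $\cos\beta=\tan(\ell/2)/\tan t$. The Gauss--Bonnet formula for the hole and the decomposition of its face give
\begin{equation}\label{eq:gb}
A+\sum\gamma_i-c\sigma=360,\qquad H=A+(1-c)\sigma+\sum(\gamma_i+2\beta_i-180).
\end{equation}
Eliminating $\sigma$, we find
\begin{equation}\label{eq:main}
cy=A+\Phi,\qquad\text{where}\quad\Phi=\sum g(\ell_i)-\kappa,
\end{equation}
$$g(\ell)=\gamma+2c\beta-c(180+\Delta),\qquad \kappa=360(1-c)-2c\Delta<123.365.$$

The derivatives $dg/d\gamma=1-c^2/\cos^2(\ell/2)$ and $dg/d\ell=\sqrt{1-c^2/\cos^2(\ell/2)}$ are decreasing, so $g$ is concave both in $\gamma$ and in $\ell$. At the two ends of the range,
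$$(\ell,\gamma,g)=(60,\ 74.1857\ldots,\ 30.8907\ldots)\quad\text{and}\quad(\ell,\gamma,g)=(112,\ 180,\ 61.6824\ldots).$$
It follows that
\begin{equation}\label{eq:g}
g\geq0.29\gamma+9.37,\qquad g\geq0.592\ell-4.63\geq30.89.
\end{equation}

We derive two lower bounds for $\Phi$. The hole has perimeter $\sigma\sin t$, which is at least $\sqrt{A(720-A)}$ by the isoperimetric inequality. Using \eqref{eq:gb}, \eqref{eq:g}, $m\geq3$, and $\cot t>0.674$, we get
\begin{equation}\label{eq:small}
\Phi\geq9.145-0.29A+0.195\sqrt{A(720-A)}.
\end{equation}

For the second bound, consider the perimeter of the regular $m$-gon that cuts off the area $z\in[0,720]$:
$$p_m(z)=2m\arccos\frac{\cos(180/m)}{\cos\frac{360-z}{2m}}.$$
This function is symmetric about $z=360$, where it equals 360. It is concave because $\log\cos$ is concave.

We claim that $\sum\ell_i\geq p_m(H)$. This is clear if $\sum\ell_i\geq360$. Otherwise the boundary walk lies in an open hemisphere, and its convex hull is a polygon with at most $m$ sides and perimeter at most $\sum\ell_i$. The face either lies in this polygon or contains its complement, so the polygon has area at least $\min\{H,720-H\}$. Among convex spherical polygons with at most $m$ sides and a given perimeter, the regular $m$-gon has the largest area \cite{fej64}. The claim follows, and \eqref{eq:g} gives
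\begin{equation}\label{eq:large}
\Phi\geq\Psi_m(y):=0.592\,p_m\bigl(y+(m-2)\Delta\bigr)-4.63m-123.365.
\end{equation}

The following table defines numbers $B_k$. The entries for $\Psi_m(Y_k)$ and for the area of the cap are lower bounds, and the entries for $cY_k-B_k$ are upper bounds.
$$\begin{array}{c|cccccc}
k&6&7&8&9&10&11\\\hline
Y_k\approx&467.309&404.137&340.964&277.791&214.619&151.446\\
B_k&25&46&57.3&60.8&60.3&56.1\\\hline
\Psi_3(Y_k)&65&72&75&74&69&57.8\\
\Psi_4(Y_k)&50&63&69&70&66&56.5\\
\Psi_5(Y_k)&33&52&62&66&64&57.0\\\hline
cY_k-B_k&236.4&179.995&133.37&94.54&59.72&28.59\\
360(1-\cos\rho_k)&236.8&180&133.44&94.58&59.80&28.61
\end{array}$$
We also have $\Psi_3(62)>24$, $\Psi_4(62)>27$, and $\Psi_5(62)>33$. Put $\eta=B_k/Y_k$, and note that $\eta<0.371$ in all cases.

The right side of \eqref{eq:small} is concave in $A$. It exceeds $2A$ at $A=0$ and at $A=11.5$, so $\Phi\geq2A$ whenever $A\leq11.5$. For $A\in[11.5,720]$, the same concavity and \eqref{eq:main} give $cy>34.9$, so $y>62$. Thus every hole has $y\geq0$, and then \eqref{eq:budget} shows that every hole has $y\leq Y_k$.

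We now check that $\Phi\geq\eta y$ for every hole.
\begin{itemize}
\item If $A\leq11.5$, then $cy=A+\Phi\leq\frac32\Phi$, and $\frac23c>0.372>\eta$.
\item If $m\geq6$, then $\Phi\geq6\cdot30.89-123.365>61.9>B_k\geq\eta y$.
\item If $A>11.5$ and $m\leq5$, then $y\in[62,Y_k]$. The concave function $\Psi_m(y)-\eta y$ is positive at both ends of this interval, so \eqref{eq:large} applies.
\end{itemize}
By \eqref{eq:main} and \eqref{eq:budget}, the total area of the holes is
$$\sum A=\sum(cy-\Phi)\leq(c-\eta)\sum y\leq cY_k-B_k<360(1-\cos\rho_k).\qed$$

\section{A proof of Theorem \ref{thm:contact}}

We return to the usual units of area and rescale the balls to diameter 1. Let $x_1,\ldots,x_n$ be the centers, and let $e_{ij}$ be the unit vector from $x_i$ to $x_j$. Suppose that the $i$th ball touches $k_i$ others. Their directions form a kissing configuration $X_i$. Put $D=\sum(12-k_i)$, so that the number of touching pairs is $6n-D/2$. Let $U$ be the union of the balls of radius 1 centered at the points $x_i$.

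\smallskip
\textit{The bound for all $n$.} We use induction. For $n\leq8$, we have $\binom n2<6n-3n^{2/3}$. Let $n\geq9$. If some $k_i\leq5$, we remove that ball and use $3n^{2/3}-3(n-1)^{2/3}\leq2(n-1)^{-1/3}\leq1$. So assume that all $k_i\geq6$.

If $x_i+\nu\in\partial U$ with $\nu\in\mathbb{S}^2$, then $\nu$ is at least $60\dg$ away from $X_i$. For $k_i=12$, there is no such $\nu$. For $k_i\leq11$, the $4\dg$-neighborhood of the set of such $\nu$ lies in the set from Theorem \ref{thm:area}. Among sets of a given area on the sphere, caps have the smallest neighborhoods. So the $i$th sphere contributes to $\partial U$ an area of at most
$$2\pi\bigl(1-\cos(\rho_{k_i}-4\dg)\bigr)\leq0.622\,(12-k_i).$$
The isoperimetric inequality and Proposition \ref{prop:kepler} give
$$0.622\,D\geq(36\pi)^{1/3}\vol(U)^{2/3}\geq(18\pi)^{1/3}n^{2/3}>3.838\,n^{2/3}.$$
Hence $D>6n^{2/3}$, as required.

\smallskip
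\textit{The bound for large $n$.} Let $r=1/(2\cos56\dg)<1$. Let $Q_i$ be the intersection of the Voronoi cell of $x_i$ with the ball of radius $r$ centered at $x_i$. The boundary of $Q_i$ consists of flat faces $Q_i\cap Q_j$, with areas $a_{ij}=a_{ji}\geq0$ and outer normals $e_{ij}$, and a spherical part $x_i+rS_i$ with $S_i\subset\mathbb{S}^2$. The vector area of the spherical part is
\begin{equation}\label{eq:vector}
V_i=r^2\int_{S_i}\nu\,d\nu=-\sum_{j\neq i}a_{ij}e_{ij},
\end{equation}
where the second equality is the divergence theorem.

By the choice of $r$, every point of $S_i$ is at least $56\dg$ away from $X_i$. Let $I=\{i:k_i=12\}$. For $i\in I$, Theorem \ref{thm:gap} shows that $S_i$ is empty, so $Q_i$ is the whole Voronoi cell and is a polytope. Put $W=\sum_{i\in I}\vol(Q_i)$.

\begin{lemma}\label{lem:iso}
$\sum_{i=1}^n|V_i|\geq(36\pi)^{1/3}W^{2/3}$.
\end{lemma}

\begin{proof}
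We may assume $W>0$. Let $\mathbb{B}$ be the ball of radius 1 centered at the origin. By the existence theorem for power diagrams with prescribed volumes \cite{aur98}, there is a function $\phi(p)=\max_{i\in I}(\langle p,x_i\rangle-\tau_i)$ such that, for each $i\in I$, the $i$th term attains the maximum on a part of $\mathbb{B}$ of volume $\vol(\mathbb{B})\vol(Q_i)/W$.

For every $i=1,\ldots,n$, let $P_i$ be the set of maximizers of $\langle p,x_i\rangle-\phi(p)$ over $p\in\mathbb{B}$. It is non-empty, compact, and convex. For $i\in I$, it is the part of $\mathbb{B}$ just described. Let $f_i$ be the support function of $P_i$.

If $p\in P_i$ and $p'\in P_j$, adding the two maximality conditions gives $\langle p-p',x_i-x_j\rangle\geq0$. Hence $f_i(e_{ij})+f_j(e_{ji})\leq0$, and
\begin{equation}\label{eq:monotone}
\sum_i\sum_{j\neq i}a_{ij}f_i(e_{ij})\leq0.
\end{equation}
For $i\in I$, Minkowski's inequality for mixed volumes gives
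$$\sum_{j\neq i}a_{ij}f_i(e_{ij})\geq3\vol(P_i)^{1/3}\vol(Q_i)^{2/3}=3\left(\frac{\vol(\mathbb{B})}W\right)^{1/3}\vol(Q_i).$$
For $i\notin I$, take any $p\in P_i$. By \eqref{eq:vector}, $\sum_{j\neq i}a_{ij}f_i(e_{ij})\geq-\langle p,V_i\rangle\geq-|V_i|$. Substituting these bounds into \eqref{eq:monotone}, we get $\sum|V_i|\geq3\vol(\mathbb{B})^{1/3}W^{2/3}$, which is the claim.
\end{proof}

Fix a unit vector $e$. Among subsets of $\mathbb{S}^2$ with area at most that of a cap of radius $\rho\leq90\dg$, the integral of $\langle e,\nu\rangle$ is largest for this cap centered at $e$, where it equals $\pi\sin^2\rho$. Theorem \ref{thm:area} therefore gives $|V_i|\leq\pi r^2\sin^2\rho_{k_i}$ for $6\leq k_i\leq11$. For $k_i\leq5$, we use the trivial bound $|V_i|\leq\pi r^2$. Since $\sin^2\rho_k\leq0.1527(12-k)$ and $1<0.1527\cdot7$, in all cases
$$|V_i|\leq0.1527\,\pi r^2(12-k_i)\leq0.3836\,(12-k_i).$$

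The Voronoi cells cut $U$ into $n$ pieces. The pieces with $i\in I$ are the polytopes $Q_i$. There are at most $D$ other pieces, each of volume at most $4\pi/3$. By Proposition \ref{prop:kepler}, $W\geq n/\sqrt2-4\pi D/3$.

Suppose that $D\leq10n^{2/3}$. Then $W\geq(1-O(n^{-1/3}))\,n/\sqrt2$, and Lemma \ref{lem:iso} gives
$$3.836\,n^{2/3}\geq0.3836\,D\geq\bigl((18\pi)^{1/3}-O(n^{-1/3})\bigr)n^{2/3}.$$
This fails for large $n$, because $(18\pi)^{1/3}>3.838$. Hence $D>10n^{2/3}$ and $C(n)<6n-5n^{2/3}$ for all large $n$. \qed

\begin{remark}
The two constant stretches of $h$ at the heights $180\dg-d$ and $180\dg-2d$ leave exactly the room needed for $v$ and for two points on one meridian. The number $b$ was then taken about as large as Case 3 allows. The radius $56\dg$ was chosen to make the ratios $\sin^2\rho_k/(12-k)$ nearly equal. Every numerical inequality in the proofs is an evaluation of an elementary function at finitely many listed points. We do not claim that the constants are optimal. Fejes T\'oth's value $14/\sqrt{27}$ is not reached here, and the best constant in the second part of Theorem \ref{thm:contact} lies between $5$ and $6\sqrt[3]2$.
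\end{remark}

\begin{thebibliography}{99}

\bibitem{aur98} F.~Aurenhammer, F.~Hoffmann, and B.~Aronov, \emph{Minkowski-type theorems and least-squares clustering}, Algorithmica \textbf{20} (1998), 61--76.

\bibitem{bez02} K.~Bezdek, \emph{On the maximum number of touching pairs in a finite packing of translates of a convex body}, J. Combin. Theory Ser. A \textbf{98} (2002), 192--200.

\bibitem{bez12} K.~Bezdek, \emph{Contact numbers for congruent sphere packings in Euclidean 3-space}, Discrete Comput. Geom. \textbf{48} (2012), 298--309.

\bibitem{bez13} K.~Bezdek and S.~Reid, \emph{Contact graphs of unit sphere packings revisited}, J. Geom. \textbf{104} (2013), 57--83.

\bibitem{bor15} K.~B\"or\"oczky and L.~Szab\'o, \emph{12-neighbour packings of unit balls in $\mathbb{E}^3$}, Acta Math. Hungar. \textbf{146} (2015), 421--448.

\bibitem{ede95} H.~Edelsbrunner, \emph{The union of balls and its dual shape}, Discrete Comput. Geom. \textbf{13} (1995), 415--440.

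\bibitem{fej53} L.~Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}, Springer, 1953.

\bibitem{fej64} L.~Fejes T\'oth, \emph{Regular figures}, Pergamon Press, 1964.

\bibitem{gla20} A.~Glazyrin, \emph{A short solution of the kissing number problem in dimension three}, arXiv:2012.15058.

\bibitem{hal05} T.~C. Hales, \emph{A proof of the Kepler conjecture}, Ann. of Math. \textbf{162} (2005), 1065--1185.

\bibitem{hal12} T.~C. Hales, \emph{A proof of Fejes T\'oth's conjecture on sphere packings with kissing number twelve}, arXiv:1209.6043.

\bibitem{lee56} J.~Leech, \emph{The problem of the thirteen spheres}, Math. Gaz. \textbf{40} (1956), 22--23.

\bibitem{mil86} V.~D. Milman and G.~Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, with an appendix by M.~Gromov, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{mus06} O.~R. Musin, \emph{The kissing problem in three dimensions}, Discrete Comput. Geom. \textbf{35} (2006), 375--384.

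\bibitem{mus12} O.~R. Musin and A.~S. Tarasov, \emph{The strong thirteen spheres problem}, Discrete Comput. Geom. \textbf{48} (2012), 128--141.

\bibitem{pet20} M.~Petrache and M.~Gomez, \emph{Sharp discrete isoperimetric inequalities in periodic graphs via discrete PDE and semidiscrete optimal transport}, preprint, 2020.

\bibitem{sch53} K.~Sch\"utte and B.~L. van der Waerden, \emph{Das Problem der dreizehn Kugeln}, Math. Ann. \textbf{125} (1953), 325--334.

\bibitem{str26} C.~Strachan, \emph{The number of touching pairs of congruent sphere packings in Euclidean 3-space}, arXiv:2609.31331.

\end{thebibliography}

\end{document}
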